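# G-structures on spheres from two formulas of Wu

Claude

*Autonomous unpublished manuscript*

**Abstract.** Čadek and Crabb determined all homomorphisms from a classical group that reduce the structure group of $G_{n+1}\to G_{n+1}/G_n$, where $G_n$ is $SO(n)$, $SU(n)$ or $Sp(n)$. We give a short proof of their theorem in full. The main step is a characteristic class computation on the suspended mapping cone of the clutching map. It treats all representations at once and also accounts for the two exceptional reductions on $S^{15}$.

## 1. Introduction

Let $G_n$ be $SO(n)$, $SU(n)$ or $Sp(n)$, and write $G_{n+1}/G_n=S^N$. Call a homomorphism $\rho:G\to G_n$ a *reduction* if the structure group of $G_{n+1}\to S^N$ can be reduced to $G$ via $\rho$. Equivalently, the clutching class of this bundle lies in the image of $\rho_*:\pi_{N-1}(G)\to\pi_{N-1}(G_n)$.

Let $\nu_p$ be the $p$-adic valuation. The Hurwitz–Radon and James numbers are $a(1)=b(1)=c(1)=1$ and, for $r\ge2$,

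$$
\begin{aligned}
\log_2 a(r)&=\#\{1\le i<r:\ i\equiv0,1,2,4 \bmod 8\},\\
\nu_p b(r)&=\max\{i+\nu_p(i):\ 1\le i\le (r-1)/(p-1)\}\qquad(\max\emptyset=0),\\
\nu_2 c(r)&=\max\{2r-1,\ 2i+\nu_2(i):\ 1\le i<r\},\\
\nu_p c(r)&=\nu_p b(2r)\qquad(p\text{ odd}).
\end{aligned}
$$

**Theorem** (Čadek–Crabb [CC, Theorem 2.1]). *Let $G$ be $SO(k)$ with $k\ge4$, or $SU(k)$ or $Sp(k)$ with $k\ge2$. Suppose that $N\ge8$ and $\dim G<\dim G_n$. Then $\rho:G\to G_n$ is a reduction if and only if, up to conjugation, it is the standard inclusion in one of the cases*

| | $G_n$ | $G$ | condition ($m>k$) |
|---|---|---|---|
| (A) | $SO(m-1)$ | $SO(k)$ | $a(m-k)$ divides $m$ |
| (B) | $SO(2m-1)$ | $SU(k)$ | $\nu_2b(m-k)\le\nu_2(m)$ |
| (C) | $SO(4m-1)$ | $Sp(k)$ | $\nu_2c(m-k)\le\nu_2(m)$ |
| (D) | $SU(m-1)$ | $SU(k)$ | $b(m-k)$ divides $m$ |
| (E) | $SU(2m-1)$ | $Sp(k)$ | $c(m-k)$ divides $m$ |
| (F) | $Sp(m-1)$ | $Sp(k)$ | $c(m-k)$ divides $m$ |

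*or it is one of two exceptional homomorphisms:*

- *$SU(4)\to SO(8)\times SO(6)\subset SO(15)$, given by the standard inclusion and the double covering;*
- *the exterior square $Sp(3)\to SO(15)$.*

Two conventions need stating. In (D), conjugation includes complex conjugation. Also, $c(1)$ must be $1$, although the formula for $r\ge2$ would give $2$, because $S^{4m-1}=Sp(m)/Sp(m-1)$ for every $m$.

### Previous work

For standard inclusions, (A), (D) and (F) are the classical theorems on sections of Stiefel manifolds [A1, AT, AW, SS]. The other standard inclusions were treated by Dibag, Önder and Ōshima; see [D, Ö1, Ö2, Os] and the references in [CC]. Leonard [L] studied general $\rho$ and settled, in particular, the even-dimensional spheres.

To my knowledge, [CC] contains the only previous proof of the full theorem. It is used in work on Banach's isometric conjecture [BHJM]. Recently Martínez-Sandoval [M] found a short obstruction to reductions through adjoint representations, but it does not give the classification.

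The proof in [CC] extends $\rho$, when this is possible, to a map of stable classifying spaces. It then uses:

- the Davis–Mahowald theorem that $\pi_{8i}(SO(6))\to\pi_{8i}(SO)$ is onto, and a symplectic analogue, both proved there by constructing an unstable Adams map on a Moore space;
- the stable splitting of quasi-projective spaces off Stiefel manifolds, followed by computations in $KO$-theory;
- a compression argument for the remaining representations, and Leonard's results;
- separate arguments for $SU(8)\to SO(71)$ and for each exceptional homomorphism.

### What is new

The proof below uses none of the items in this list. The new argument is in Section 4. It shows that if $G$ reduces $TS^N$ through any representation, then the defining representation of $G$ has dimension at least Adams's bound.

For $N\not\equiv3\pmod 4$ this takes one Steenrod square. For $N\equiv3\pmod4$ we use a Chern class mod 4, which defines a derivation on the *complex* representation ring and decides exactly which representations are reductions. The two exceptions then come from the congruences $4\equiv0$ and $6\equiv2\pmod 4$.

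Like [CC], we quote the classical theorems on sections of Stiefel manifolds. They are special cases of the theorem and concern only standard inclusions. Sections 3 and 5 contain known material, with proofs included so that nothing is quoted from [CC, D, L, Ö1, Ö2, Os].

Several ideas are borrowed. Steenrod squares were applied to vector fields in [SW]. Bott's divisibility theorem was combined with Wu's mod 4 formula in the proof of non-parallelizability of spheres [BM]. The derivation from representations to $K$-theory is familiar from [Ho]. The vanishing of high Stiefel–Whitney classes on $\Sigma G$ is used in [CC] for $G=SU(8)$. We also follow [CC] in using Weyl's dimension formula and in reducing to the case $G_n=SO(n)$.

## 2. Notation and classical facts

Throughout, $N\ge8$ and $G$ is one of the groups in the theorem. For $G=SO(k),SU(k),Sp(k)$ respectively, put

$$D=k,\ 2k,\ 4k,\qquad W=\mathbb C^k,\ \mathbb C^k,\ \mathbb C^{2k}.$$

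The *defining* real representation $\mathbb R^D$ has complexification $W$ in the first case and $W\oplus\overline W$ in the other two. If $D\le N$, let $\sigma:G\to SO(N)$ be the standard inclusion.

Let $\tau\in\pi_{N-1}(SO(N))$ be the clutching class of $TS^N$. Conjugation by $O(N)$ changes $\tau$ at most by a sign. So whether $\rho:G\to SO(N)$ is a reduction depends only on its isomorphism class as a real representation.

**Stiefel manifolds** [A1, AT, AW, SS]. The standard inclusions in (A), (D) and (F) are reductions exactly under the stated conditions. Moreover, $b(r)$ and $c(r)$ are the orders of the Hopf bundles in the reduced $J$-groups of $\mathbb CP^{r-1}$ and $\mathbb HP^{r-1}$.

Let $g(N)$ be the least $k$ for which the standard inclusion $SO(k)\subset SO(N)$ is a reduction. Adams's theorem says that $g(N)=N+1-j$, where $j=8\gamma+2^\delta$ if $\nu_2(N+1)=4\gamma+\delta$ with $0\le\delta\le3$. Thus $g(N)=N$ for even $N$, and $g(N)=N-1$ for $N\equiv1\pmod4$. Also

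$$g(15)=7,\qquad g(N)\ge\max\{8,\tfrac23(N+1)\}\quad(N\ne15).\tag{1}$$

Indeed, $j\le(N+1)/3$ both when $N+1$ has an odd factor greater than $1$ and when it is a power of $2$ greater than $16$. In particular $\tau\neq0$.

**Bott's theorems** [B1, B2]. We use the stable homotopy groups of the classical groups and the following facts.

- The Chern class $c_h$ maps $\widetilde K(S^{2h})$ isomorphically onto $(h-1)!\,\mathbb Z$.
- Complexification $\widetilde{KO}(S^4)\to\widetilde K(S^4)=\mathbb Z$ has image $2\mathbb Z$.
- The group $\pi_{2n}(SU(n))\cong\mathbb Z/n!$ is generated by the clutching class of $SU(n+1)\to S^{2n+1}$.

For odd $N$ we have $2\tau=0$, since $TS^{N+1}$ has Euler number $2$. For $N\equiv3\pmod4$ the stable group $\pi_{N-1}(SO(N+1))$ vanishes, so

$$\pi_{N-1}(SO(N))=\{0,\tau\}.\tag{2}$$

**Wu's formulas.** Let $E$ be a real vector bundle over a suspension, so that products of cohomology classes of positive degree vanish. Wu's formula for Steenrod squares [W] becomes

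$$Sq^jw_s(E)=\binom{s-1}{j}w_{s+j}(E).\tag{3}$$

His formula for the Pontryagin square [T, Theorem C] is

$$\mathfrak P(w_{2i})=p_i+2\Big(w_1Sq^{2i-1}w_{2i}+\sum_{s=0}^{i-1}w_{2s}w_{4i-2s}\Big)\pmod 4,$$

where $2$ denotes the map induced by $\mathbb Z/2\hookrightarrow\mathbb Z/4$. For an integral class $z$ we have $\mathfrak P(z\bmod2)=z^2\bmod4$. Hence, over a suspension, if $h$ is even and $w_h(E)$ has an integral lift, then

$$c_h(E_{\mathbb C})=2w_{2h}(E)\pmod4.\tag{4}$$

**Cohomology of the classical groups.** The ring $H^*(G;\mathbb Z/2)$ is generated in degrees at most $D-1$, and $H^*(BG;\mathbb Z/2)$ in degrees at most $D$. The integral homology of $SU(k)$ and $Sp(k)$ is torsion-free. All torsion in that of $SO(k)$ is killed by $2$ [Ha, §§3.D, 3.E].

**Representation rings** [BtD, Chapter VI]. The complex representation ring $R(G)$ is generated by the exterior powers of $W$, except when $G=SO(2l)$. In that case one more generator is needed, and we may take it to be $\Delta\otimes\Delta$, where $\Delta$ is a half-spin representation, of dimension $2^{l-1}$. (This square is one half of $\Lambda^lW$ plus lower exterior powers.)

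## 3. Small representations

Put $M=\max\{16,3D/2\}$.

**Lemma 1.** *Let $V$ be an irreducible real representation of $G$ that is neither trivial nor defining.*

*(a) If $G=SO(k)$ and $k\ge6$, then $\dim V\ge k(k-1)/2$.*

*(b) If $G=SU(k)$ or $Sp(k)$ and $D\ge8$, then $\dim V\ge M$, unless $V_{\mathbb C}$ is in the following list. Subscripts denote dimensions.*

$$
\begin{array}{ll}
SU(4):& U_6=\Lambda^2W,\quad U_{15}=W\overline W-1;\\
Sp(2):& U_5=\Lambda^2W-1,\quad U_{10}=W^2-\Lambda^2W,\quad U_{14}=U_5^2-U_{10}-1;\\
Sp(3):& U'_{14}=\Lambda^2W-1.
\end{array}\tag{5}
$$

*Proof.* By Weyl's formula, the dimension of a complex irreducible representation increases when a dominant weight is added to its highest weight. Every highest weight other than those of $1,W,\overline W$ is obtained by adding a dominant weight, possibly zero, to that of one of the following.

- For $SO(k)$, $k\ge7$: $S^2W-1$, the $\Lambda^iW$ with $2\le i<k/2$, and the halves of $\Lambda^{k/2}W$ for even $k$. All have dimension at least $\binom k2$.
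- For $SU(k)$, $k\ge7$: $S^2W$, $S^2\overline W$, $W\overline W-1$, and the $\Lambda^iW$ with $2\le i\le k-2$. All have dimension at least $\binom k2\ge3k=M$.
- For $Sp(k)$, $k\ge5$: $S^2W$, of dimension $k(2k+1)$, and the fundamental representations with highest weights $\omega_i$, $2\le i\le k$. The Weyl orbit of $\omega_i$ has $2^i\binom ki\ge6k=M$ elements.

For the six remaining groups in (b), the dimension formula gives the standard table below. It lists, up to duality, the complex irreducibles of dimension less than $M$ other than $1$ and $W$. Bold entries are of real type.

| $G$ | $M$ | highest weight (dimension) | next dimension |
|---|---|---|---|
| $SU(4)$ | 16 | $\omega_2$ (**6**), $2\omega_1$ (10), $\omega_1+\omega_3$ (**15**) | 20 |
| $SU(5)$ | 16 | $\omega_2$ (10), $2\omega_1$ (15) | 24 |
| $SU(6)$ | 18 | $\omega_2$ (15) | 20 |
| $Sp(2)$ | 16 | $\omega_2$ (**5**), $2\omega_1$ (**10**), $2\omega_2$ (**14**) | 16 |
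| $Sp(3)$ | 18 | $\omega_2$ (**14**), $\omega_3$ (14) | 21 |
| $Sp(4)$ | 24 | none | 27 |

An entry not of real type gives a real irreducible of twice its dimension, which is at least $M$. This proves (b). The first row also proves (a) for $SO(6)=SU(4)/\{\pm1\}$. ∎

## 4. The main step

**Proposition 2.** *If $\rho:G\to SO(N)$ is a reduction, then $D\ge g(N)$.*

This is trivial if $D\ge N$, so assume $D<N$ throughout this section.

### 4.1. The mapping cone

Fix $\xi\in\pi_{N-1}(G)$ and put

$$X=\Sigma(G\cup_\xi e^N).$$

Let $u\in H^{N+1}(X)$, with any cyclic coefficients, be the pullback of the generator from $X/\Sigma G=S^{N+1}$. Restriction $H^s(X)\to H^s(\Sigma G)$ is injective for $s\le N$. A representation $V$ of $G$, used as a clutching function, defines a vector bundle $E_V$ on $\Sigma G$. This bundle is pulled back from $BG$.

**Lemma 3.** *(a) The class $u$ is nonzero mod $2$. If $N$ is odd, it has order $4$ in $H^{N+1}(X;\mathbb Z/4)$.*

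*(b) Let $\rho:G\to SO(N)$ satisfy $\rho_*\xi=\varepsilon\tau$, with $\varepsilon\in\{0,1\}$. Then $E_\rho\oplus\mathbb R$ extends to a bundle $E$ on $X$ with*

$$w_{N+1}(E)=\varepsilon u,\qquad w_s(E)=0\quad(D<s\le N).$$

*Proof.* (a) Let $z\in H_{N-1}(G;\mathbb Z)$ be the Hurewicz image of $\xi$. Every class in $H^{N-1}(G;\mathbb Z/2)$ is decomposable, and so vanishes on a sphere. Hence $z=2z'$ for some $z'$. If $N$ is odd, $\pi_{N-1}(G)$ is finite, so $z'$ is torsion and $z=0$. Now apply the exact sequence

$$H^{N-1}(G;A)\xrightarrow{\ \langle-,z\rangle\ }A\xrightarrow{\ 1\mapsto u\ }H^{N+1}(X;A)$$

with $A=\mathbb Z/2$ and $A=\mathbb Z/4$.

(b) The class $\tau$ is the boundary of a generator of $\pi_N(SO(N+1),SO(N))\cong\pi_N(S^N)$. So $\rho$ extends to a map

$$f:G\cup_\xi e^N\to SO(N+1)$$

whose projection to $S^N$ is constant on $G$ and has degree $\varepsilon$ on the new cell. Let $E$ have clutching function $f$. Its Euler class is, up to sign, the suspension of the pullback of the generator of $H^N(S^N)$. This is $\pm\varepsilon u$, which gives $w_{N+1}(E)$.

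For $s>D$, the class $w_s(E_\rho)$ comes from a decomposable class on $BG$, so it vanishes on $\Sigma G$. If also $s\le N$, injectivity of restriction gives $w_s(E)=0$. ∎

*Proof of Proposition 2 for $N\not\equiv3\pmod4$.* Choose $\xi$ with $\rho_*\xi=\tau$, and take $E$ from Lemma 3. By (3),

$$0\ne u=w_{N+1}(E)=\begin{cases}Sq^1w_N(E),&N\text{ even},\\ Sq^2w_{N-1}(E),&N\equiv1\pmod 4.\end{cases}$$

In both cases $w_{g(N)}(E)\ne0$, so $g(N)\le D$. ∎

### 4.2. A Chern class mod 4

Now let $N=2h-1$ with $h$ even, so that $h\ge6$.

Since $\widetilde K(S^N)=0$, every $y\in\widetilde K(\Sigma G)$ extends to some $\tilde y\in\widetilde K(X)$. Two extensions differ by a class from $S^{2h}$, whose Chern class $c_h$ is divisible by $(h-1)!$ and hence by $4$. Chern classes are additive on a suspension. We therefore have a homomorphism

$$\kappa:\widetilde K(\Sigma G)\to H^{2h}(X;\mathbb Z/4),\qquad \kappa(y)=c_h(\tilde y)\bmod 4.$$

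It satisfies

$$\kappa(\bar y)=\kappa(y),\qquad \kappa(\lambda^sy)=(-1)^{s-1}s^{h-1}\kappa(y)\quad(s\ge1).\tag{6}$$

The first identity holds because $h$ is even. For the second, $c_h(\lambda^s\tilde y)$ is a universal integral polynomial in the Chern classes of $\tilde y$. On a suspension it is thus a universal multiple of $c_h(\tilde y)$. The multiple can be read off on $\widetilde K(S^{2h})$, where the Adams operation is $\psi^s=s^h$ and Newton's identity reads $\psi^s=(-1)^{s-1}s\lambda^s$.

For $U\in R(G)$, put $[U]=E_U-\dim U\in\widetilde K(\Sigma G)$ and $\kappa(U)=\kappa([U])$. Products vanish in $\widetilde K(\Sigma G)$, and $[\Lambda^2W]=\lambda^2[W]+(\dim W)[W]$. Using (6), we get

$$\kappa(UU')=(\dim U)\kappa(U')+(\dim U')\kappa(U),\qquad \kappa(\Lambda^2W)=(\dim W)\kappa(W).\tag{7}$$

Also $\kappa(\sigma_{\mathbb C})$ equals $\kappa(W)$ for $SO(k)$, and $2\kappa(W)$ for $SU(k)$ and $Sp(k)$.

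**Lemma 4.** *If $G=SO(k)$, assume $5\le k<h$. For every $\rho:G\to SO(N)$:*

*(a) $\kappa(\rho_{\mathbb C})=2u\neq0$ if $\rho_*\xi=\tau$, and $\kappa(\rho_{\mathbb C})=0$ otherwise;*

*(b) $\kappa(\rho_{\mathbb C})$ is an integer multiple of $\kappa(\sigma_{\mathbb C})$.*

*In particular, $\rho_*\xi=\tau$ implies $\sigma_*\xi=\tau$.*

*Proof.* (a) By (2), $\rho_*\xi=\varepsilon\tau$ with $\varepsilon\in\{0,1\}$. Take $E$ from Lemma 3. For $SO(k)$ we have $w_h(E)=0$, since $k<h$. For the other groups, $H^{h+1}(X;\mathbb Z)\subset H^{h+1}(\Sigma G;\mathbb Z)$ is torsion-free. In all cases, then, $w_h(E)$ has an integral lift. Formula (4) gives $\kappa(\rho_{\mathbb C})=2\varepsilon u$, and $2u\ne0$ by Lemma 3(a).

(b) Suppose $U\in R(G)$ is a polynomial in the exterior powers of $W$. Since products vanish, $[U]$ is a finite sum $\sum_{s\ge1} n_s\lambda^s[W]$ with integer coefficients. By (6),

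$$\kappa(U)=\ell\,\kappa(W),\qquad \ell=\sum_s(-1)^{s-1}s^{h-1}n_s.$$

This proves (b) for $SO(k)$ with $k$ odd.

For $SU(k)$ and $Sp(k)$, it remains to see that $\ell$ is even when $U=\rho_{\mathbb C}$. Restrict to $S^4=\Sigma SU(2)\subset\Sigma G$. There $[W]$ is a generator, and $[U]$ is $\sum_s(-1)^{s-1}s\,n_s$ times this generator. This integer is even because $[U]$ is a complexification, and it is congruent to $\ell$ mod $2$.

For $SO(2l)$, $l\ge3$, it suffices by (7) to show that $\kappa(\Delta\otimes\Delta)=0$. Choose a path $A_t$ of unitary operators on $\Delta\otimes\Delta$ from the identity to the interchange of factors. For $x\in Spin(2l)$, the operator

$$(\Delta(x)\otimes1)\,A_t\,(1\otimes\Delta(x))\,A_t^{-1}$$

is unchanged by $x\mapsto-x$. It therefore defines a homotopy of maps on $SO(2l)$, from $\Delta(x)\otimes\Delta(x)$ to $\Delta(x)^2\otimes1$. The latter is a direct sum of $2^{l-1}$ copies of one map. So $[\Delta\otimes\Delta]$ is divisible by $4$, and $\kappa$ kills it. ∎

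*Proof of Proposition 2 for $N\equiv3\pmod4$.* Whenever Lemma 4 applies, $\sigma$ is a reduction. It factors through $SO(D)$, so $D\ge g(N)$. Two cases remain.

If $G=SO(k)$ with $k\ge h$, then $k\ge6$ and $N<2k\le\binom k2$. Since $\rho$ is nontrivial, Lemma 1(a) gives $\rho\cong\sigma$, and again $D\ge g(N)$.

If $G=SO(4)$, then $\xi$ is a sum of classes from the two factors of its double cover $SU(2)\times SU(2)$. By (2), one of them maps to $\tau$. So the result follows from the case $G=SU(2)$, which also has $D=4$. ∎

## 5. Standard inclusions

**Proposition 5.** *Let $G=SU(k)$ or $Sp(k)$. The standard inclusion $G\subset SO(N)$ is a reduction exactly in cases (B) and (C). The standard inclusion $Sp(k)\subset SU(n)$ is a reduction exactly in case (E).*

*Proof.* Write $G=L_k$, where $(L_k,\mathbb F,d,t)$ is $(SU(k),\mathbb C,2,b)$ or $(Sp(k),\mathbb H,4,c)$.

*Step 1: if $\sigma$ is a reduction, then $d$ divides $N+1$.* We have $g(N)\le D\le N$. If $N$ is even, then $D=N$ and $TS^N$ is a complex bundle. Its Euler number $2$ is then divisible by $(N/2-1)!\ge6$, which is absurd.

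If $G=Sp(k)$ and $N\equiv1\pmod4$, then $N=4k+1$. The stable group $\pi_{4k}(Sp(k))$ has order at most $2$. Since $4$ divides $(2k)!$, its image in $\pi_{4k}(SU(2k))=\mathbb Z/(2k)!$ consists of even multiples of the clutching class. These map to even multiples of $\tau$, which vanish. This proves Step 1.

A reduction $Sp(k)\subset SU(n)$ also gives a reduction $Sp(k)\subset SO(2n+1)$. So in all cases we may write $N=dm-1$ and $r=m-k\ge1$. The *degree* of $x\in\pi_N(L_m/L_k)$ is the degree of its projection to $L_m/L_{m-1}=S^N$.

*Step 2: translation into degrees.* The stable group $\pi_{N-1}(L_m)$ vanishes. So every element of $\pi_{N-1}(L_k)$ is the boundary $\partial x$ of some $x\in\pi_N(L_m/L_k)$. By naturality, if $x$ has degree $e$, then $\partial x$ maps to $e$ times the clutching class under each inclusion in question. Hence:

- $L_k\subset SO(N)$ is a reduction if and only if an odd degree occurs;
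- $Sp(k)\subset SU(2m-1)$ is a reduction if and only if a degree $e\equiv1\pmod{(2m-1)!}$ occurs.

*Step 3: necessity.* Let $H$ be the Hopf bundle over $P=\mathbb FP^{r-1}$. View $L_m/L_k$ as the space of linear isometries $\mathbb F^r\to\mathbb F^m$. Restricting isometries to lines turns an element of degree $e$ into a fibrewise map

$$P\times S^N\to S(mH^*)\cong S(mH)$$

of degree $\pm e$. Adams's mod $e$ Dold theorem [A2, Theorem 1.1] says that a fibrewise map of degree $\pm e$ between sphere bundles over a finite complex makes their $J$-classes equal after multiplication by some power of $e$. So $t(r)$ divides $e^sm$ for some $s$.

If $e$ is odd, this gives $\nu_2t(r)\le\nu_2(m)$. In case (E), every prime factor of $c(r)$ is at most $2r\le2m-1$. So $e\equiv1\pmod{(2m-1)!}$ is prime to $c(r)$, and $c(r)$ divides $m$.

*Step 4: sufficiency.* In case (E), degree $1$ occurs by the classical case (F). For (B) and (C), suppose that $\nu_2t(r)\le\nu_2(m)$. We may assume $r\ge2$.

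The Stiefel manifold $L_m/L_k$ contains the stunted quasi-projective space $Q$. This complex is $(dk+d-2)$-connected, and its top cell maps to $S^N$ with degree $\pm1$. Up to suspension, $Q$ is Spanier–Whitehead dual to the Thom spectrum $P^{-mH}$ [At, J].

The $J$-class of $-mH$ has odd order, so its stable spherical fibration is trivial after localization at $2$ (see [Su]). The bottom cell of $P^{-mH}$ therefore splits off at $2$. Dually, there is a stable map $S^N\to Q$ of odd degree.

To desuspend it, note that $m\ge\max\{5,2^{r-1}\}$ if $d=2$, and $m\ge2^{2r-1}$ if $d=4$. In either case $m\ge2r-1$, that is, $m\le2k+1$. Hence $N\le2(dk+d-2)+1$, and Freudenthal's theorem gives an actual map $S^N\to Q$ of odd degree. ∎

## 6. Proof of the theorem

### Orthogonal target

We show that every reduction $\rho:G\to SO(N)$ is standard or exceptional, and that both exceptional homomorphisms are reductions. The standard inclusions are then decided by Adams's theorem and Proposition 5. We do not need the hypothesis on $\dim G$ for this step.

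Let $\rho_*\xi=\tau$, and let $\mu$ be the multiplicity of the defining representation in $\rho$. By Proposition 2 and (1), either $(G,N)=(SO(7),15)$, or

$$D\ge8\quad\text{and}\quad N<M\le2D.$$

In the first case, Lemma 1 shows that all other summands are trivial, and $\mu\le2$. Then $\kappa(\rho_{\mathbb C})=\mu\,\kappa(\sigma_{\mathbb C})$, so Lemma 4(a) forces $\mu=1$.

In the second case $\mu\le1$, and by Lemma 1 every other nontrivial irreducible summand is in the list (5). If there is no such summand, then $\rho\cong\sigma$, since $\rho$ is nontrivial. It remains to consider representations with a summand in (5).

*The groups $SU(4)$ and $Sp(2)$.* Here $g(N)\le8$, so $N\in\{8,9,11,15\}$. If $N\le9$, the nontrivial part of $\rho$ has dimension $5$ or $6$, contradicting $g(N)=8$.

So $N$ is $11$ or $15$, and Lemma 4 applies. Since $\dim W=4$, formulas (7) show that $\kappa$ vanishes on every representation listed in (5) for these groups. Thus, for every $\xi$,

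$$\kappa(\rho_{\mathbb C})=\mu\,\kappa(\sigma_{\mathbb C}).$$

So $\rho$ is a reduction if and only if $\mu=1$ and $\sigma$ is a reduction. When $\mu=1$, dimensions force $N=15$ and exactly one further nontrivial summand, namely $U_5$ or $U_6$.

Now $b(4)=c(2)=24$. By Proposition 5, $\sigma$ is a reduction on $S^{15}$ for $SU(4)$, where $m=8$, but not for $Sp(2)$, where $m=4$. We obtain exactly the first exceptional homomorphism.

*The group $Sp(3)$.* Here $14\le N<18$ and $g(N)\le12$, so $N=15$ and $\rho_{\mathbb C}=\Lambda^2W$. By (7), for every $\xi$,

$$\kappa(\rho_{\mathbb C})=6\kappa(W)=2\kappa(W)=\kappa(\sigma_{\mathbb C}).$$

Since $S^{15}=Sp(4)/Sp(3)$, the inclusion $\sigma$ is a reduction. By Lemma 4(a), so is $\rho$. This is the second exceptional homomorphism.

In all cases listed in the theorem $N$ is odd, so isomorphism of real representations is the same as conjugacy in $SO(N)$.

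### Unitary and symplectic targets

Let $\rho:G\to G_n$ be a reduction, with $G_n=SU(n)$ or $Sp(n)$. The composite $G\to G_n\subset SO(N)$ is also a reduction, so it is standard or exceptional. In particular, each of its nontrivial real irreducible summands has multiplicity one.

Such a summand is preserved by the complex or quaternionic scalars of $\rho$. Its algebra of $G$-endomorphisms must therefore contain $\mathbb C$ or $\mathbb H$, respectively. This algebra is $\mathbb R$ for the defining representation of $SO(k)$ and for the exceptional summands of dimensions $6$ and $14$. It is $\mathbb C$ for the defining representation of $SU(k)$, where $k\ge4$ because $D\ge7$.

Hence $\rho$ is one of the standard inclusions

$$SU(k)\subset SU(n),\qquad Sp(k)\subset SU(n),\qquad Sp(k)\subset Sp(n),$$

up to conjugation, including complex conjugation in the first case. The first and third are the classical cases (D) and (F). The second is case (E), settled in Proposition 5. This completes the proof. ∎
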